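\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\bd}{\mathbf{d}}
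\newcommand{\bfm}{\mathbf{m}}
\newcommand{\Fus}{\mathrm{Fus}}

\title{Fusion products and invariants of arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a representation of a complex reductive group $G$. The non-reductive group $G(\CC[[t]])$ acts on the arc space $V[[t]]$, and the Taylor coefficients of the classical invariants are invariant under it. We prove that they generate all invariants when $G=\SO_n$ and $V$ is any sum of copies of the standard representation. This settles the orthogonal case of a question of Linshaw, Schwarz and Song. We also compute the graded character of the algebra of invariants in terms of fusion products. For $\CC^*$ acting with two weights of opposite signs we show that the invariants are finitely generated as a differential algebra, and we count the generators. In particular we confirm the prediction of Linshaw, Schwarz and Song for the weights $2$ and $-3$, where the classical invariants do not suffice.
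\end{abstract}

\maketitle

\section{Introduction}

This paper carries Weyl's first fundamental theorem for the special orthogonal group over to arc spaces. It also proves a finiteness theorem for invariants of arcs in a situation where the classical invariants do not generate. Both problems were posed by Linshaw, Schwarz and Song \cite{LSS}.

Let $V$ be a finite-dimensional representation of a complex reductive group $G$. The arc group $G_\infty=G(\CC[[t]])$ acts on the arc space $V_\infty=V[[t]]$. It is an extension of $G$ by a pro-unipotent group, so there is no Reynolds operator and the classical methods do not apply. Evaluating $F\in\OO(V)$ on an arc gives a power series, whose coefficients $F_0,F_1,F_2,\ldots$ are polynomial functions on $V_\infty$. We call them the \emph{coefficients of $F$}. The algebra $\OO(V_\infty)$ has a derivation $\partial$ with $F_r=\partial^rF_0/r!$. Besides the grading by polynomial degree it has a grading by \emph{energy}, in which $F_r$ has energy $r$.

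The coefficients of a $G$-invariant are $G_\infty$-invariant, and one asks whether they generate $\OO(V_\infty)^{G_\infty}$. Early results are due to Eck \cite{Eck}, and the adjoint representation was treated by Eisenbud and Frenkel \cite{EF}. In \cite{LSS} the answer is shown to be positive for $\GL_n$, $\SL_n$, $\SO_n$ and $\Sp_{2n}$ acting on sums of copies of the standard representation and its dual, provided that $V/\!/G$ is smooth or a complete intersection. For $\SO_n$ this allows at most $n$ vectors. The question is raised there whether the restriction can be removed. Linshaw and Song \cite{LS1,LS2,LS3} removed it for $\GL_n$, $\Sp_{2n}$ and $\SL_n$ by constructing standard monomial bases. To our knowledge the orthogonal case has remained open, and our first theorem settles it.

\begin{theorem}[\textbf{First fundamental theorem}]\label{thm:A}
Let $n\ge2$ and $k\ge1$, and let $G=\SO_n$ act on the space $V=(\CC^n)^k$ of $k$-tuples of vectors $x_1,\ldots,x_k$. Then $\OO(V_\infty)^{G_\infty}$ is generated by the coefficients of the inner products $\langle x_i,x_j\rangle$ and of the determinants $\det(x_{i_1},\ldots,x_{i_n})$.
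\end{theorem}

The proof also describes the invariants as a representation of $\mathfrak{sl}_k$. Put
\[\ell_1=\cdots=\ell_{n-1}=2,\qquad \ell_n=1,\qquad (q)_m=(1-q)\cdots(1-q^m).\]
For $k>n$ let $L_i$ be the irreducible $\mathfrak{sl}_k$-module of highest weight $\ell_i\varpi_i$, where $\varpi_i$ is the $i$th fundamental weight. For $\bfm=(m_1,\ldots,m_n)\in\mathbb{Z}_{\ge0}^n$ let $\Fus_\bfm$ be the fusion product of $m_1$ copies of $L_1$, $m_2$ copies of $L_2$, and so on. This is a graded version of their tensor product (see \S\ref{sec:fusion}). We write $\ch_q$ for the $\mathfrak{sl}_k$-character in which $q$ records the energy.

\begin{theorem}[\textbf{Character formula}]\label{thm:B}
In the situation of Theorem \ref{thm:A} suppose that $k>n$, and let $A_d$ be the space of $G_\infty$-invariants of polynomial degree $d$. Then
\[\ch_qA_d=\sum_{\bfm}\frac{\ch_q\Fus_\bfm}{(q)_{m_1}\cdots(q)_{m_n}},\]
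where the sum is over all $\bfm$ with $\sum_i i\ell_im_i=d$.
\end{theorem}

The second problem in \cite{LSS} concerns representations for which the coefficients of the classical invariants do not generate. It asks for conditions under which $\OO(V_\infty)^{G_\infty}$ is nevertheless finitely generated as a differential algebra. No example was known there, but computer experiments pointed to $\CC^*$ acting on $\CC^2$ with weights $2$ and $-3$. We prove such a finiteness theorem for any two weights of opposite signs, with any multiplicities. Dividing by the kernel of the action, we may take the weights to be coprime.

\begin{theorem}[\textbf{Differential finite generation}]\label{thm:C}
Let $a,b$ be coprime positive integers and let $k,l\ge1$. Let $G=\CC^*$ act on $V=\CC^k\oplus\CC^l$ with weight $a$ on $\CC^k$ and weight $-b$ on $\CC^l$. Then $\OO(V_\infty)^{G_\infty}$ is generated by its elements of polynomial degree $a+b$. These form a free $\CC[\partial]$-module of rank
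\[\frac{k^b\,l^a}{a+b}\binom{a+b}{a},\]
which is therefore the least number of generators of $\OO(V_\infty)^{G_\infty}$ as a differential algebra. If $k=l=1$, the energies of the generators are enumerated by the rational $q$-Catalan number
\[\frac{(1-q)\,(q)_{a+b-1}}{(q)_a\,(q)_b}.\]
\end{theorem}

\begin{remark}
Some hypothesis on $V$ is needed, since differential finite generation fails for every non-trivial action of a finite group \cite[\S3]{LSS}. We do not classify the representations for which it holds.
\end{remark}

Both proofs work with the graded dual of the algebra of invariants, described by symmetric polynomials as in the work of Feigin and Stoyanovsky \cite{FS}. For $\CC^*$ the dual pieces are coordinate rings of schemes of finite type, and the problem is to exclude an embedded component. These schemes were related to rational Cherednik algebras by Gorsky \cite{Gorsky} and by Etingof, Gorsky and Losev \cite{EGL}, and we use this relation.

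For $\SO_n$ we filter the invariants by highest weights for the commuting action of $\mathfrak{sl}_k[t]$. Filtrations of this kind were used for $\GL_n$ by Feigin, Khoroshkin and Makedonskyi \cite{FKM}, and the global fusion modules which appear were studied by Dumanski and Feigin \cite{DF}. Our main step is to show that each graded piece of the full algebra of invariants satisfies one extra relation for each of the first $n-1$ simple roots. This is detected by restriction to $\SO_2$. Naoi's presentation of fusion products \cite{Naoi} then bounds the graded piece from above, and products of classical invariants attain the bound.

We begin in \S\ref{sec:applications} with some consequences of the theorems. Notation is fixed in \S\ref{sec:arcs}, and Theorem \ref{thm:C} is proved in \S\ref{sec:torus}. In \S\ref{sec:fusion} we recall Naoi's theorem and deduce an injectivity criterion, which is applied in \S\ref{sec:orthogonal} to prove Theorems \ref{thm:A} and \ref{thm:B}. The two substantial results that we quote are stated as Theorems \ref{thm:BEG} and \ref{thm:naoi}.

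\section{Applications}\label{sec:applications}

Together with \cite{LS1,LS2,LS3}, Theorem \ref{thm:A} gives the first fundamental theorem on arc spaces for all four families $\GL_n$, $\SL_n$, $\SO_n$ and $\Sp_{2n}$. It also determines the invariants of the full orthogonal group.

\begin{corollary}[\textbf{The orthogonal group}]
The invariants of $\mathrm{O}_n(\CC[[t]])$ on $k$-tuples of arcs in $\CC^n$ are generated by the coefficients of the inner products and by the products
\[\det(x_{i_1},\ldots,x_{i_n})_r\,\det(x_{j_1},\ldots,x_{j_n})_s,\qquad r,s\ge0.\]
\end{corollary}

\begin{proof}
The group is generated by $\SO_n(\CC[[t]])$ and a constant reflection. The reflection fixes the inner products and changes the signs of the determinants.
\end{proof}

The case $n=3$ gives the arc version of the classical theorem on invariants of $2\times2$ matrices.

\begin{corollary}[\textbf{Matrix invariants}]
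The polynomial invariants of $2\times2$ matrices $X_1,\ldots,X_k$ over $\CC[[t]]$ under simultaneous conjugation by $\GL_2(\CC[[t]])$ are generated by the coefficients of $\tr X_i$, $\tr X_iX_j$ and $\tr X_iX_jX_l$.
\end{corollary}

\begin{proof}
Conjugation fixes the scalar matrices and acts on the traceless ones through the standard representation of $\SO_3$. On traceless matrices the inner product and the determinant of three vectors are multiples of $\tr XY$ and $\tr XYZ$.
\end{proof}

Theorem \ref{thm:C} confirms the generators predicted in \cite[\S3]{LSS}.

\begin{corollary}[\textbf{The weights $2$ and $-3$}]
Let $\CC^*$ act on $\CC^2$ with weights $2$ and $-3$, and let $x,y$ be the coordinates. The differential algebra of invariants on the arc space is generated by
\[z=x^3y^2\qquad\text{and}\qquad w=(\partial z)^2/z=x\,(3y\,\partial x+2x\,\partial y)^2.\]
\end{corollary}

\begin{proof}
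The $q$-Catalan number is $1+q^2$, so there is one generator of energy $0$ and one of energy $2$, both of degree $5$. The invariant $w$ has degree $5$ and energy $2$. It is not a multiple of $\partial^2z$, because it involves no second derivatives.
\end{proof}

\begin{remark}
On jets of finite order the invariants need not be finitely generated, even for a torus. Let $G\subseteq\GL_9$ be the diagonal torus whose Lie algebra is defined by $\sum\xi_i=\sum i\xi_i=\sum i^3\xi_i=0$. The group of first order jets of $G$, acting on first order jets in $\CC^9$, commutes with the torus of diagonal matrices of determinant one. Together they generate the group in Steinberg's form \cite{Steinberg} of Nagata's counterexample to Hilbert's fourteenth problem. Taking torus invariants preserves finite generation, so the invariants of the jet group are not finitely generated.
\end{remark}

\section{Arc spaces and symmetric polynomials}\label{sec:arcs}

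We write $\CC\{X_1,\ldots,X_s\}$ for the algebra generated by the coefficients of $X_1,\ldots,X_s$. If the $X_i$ are linear coordinates on $V$, this is the polynomial ring $\OO(V_\infty)$. For $F\in\OO(V)$ put $F(z)=\sum_rF_rz^r$. The derivation $\partial$ raises energy by one. It is injective on polynomials without constant term, as one sees by looking at the variables of highest energy which occur.

The scheme of $m$-jets of a variety $Y$ is denoted by $Y_m$; its points are the points of $Y$ over $\CC[t]/t^{m+1}$. Each element of $\OO(V_\infty)$ is a function on some $V_m$. A smooth morphism induces smooth morphisms of jet schemes, and these are surjective if the original morphism is.

If a Lie algebra $\mathfrak g$ acts linearly on $V$, then $\mathfrak g[t]$ acts on $\OO(V_\infty)$ by the derivations
\begin{equation}\label{current}
(\xi t^r)\,F(z)=z^r\,(\xi F)(z).
\end{equation}
For a connected group $G$ with Lie algebra $\mathfrak g$, the $G_\infty$-invariants are the elements killed by $\mathfrak g[t]$.

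In a fixed polynomial degree the pieces of given energy are finite-dimensional. For a graded space $N$ of this kind, $N^\vee$ denotes the graded dual. The following description is standard (cf.\ \cite{FS}).

\begin{lemma}\label{lem:dual}
Suppose that the coefficients of $X_1,\ldots,X_s$ are algebraically independent. Let $P_\bd$ be the part of $\CC\{X_1,\ldots,X_s\}$ of multidegree $\bd=(d_1,\ldots,d_s)$. Then
\[\phi\longmapsto\phi\Big(\prod_{i=1}^s\prod_{j=1}^{d_i}X_i(z_{ij})\Big)\]
identifies $P_\bd^\vee$ with the ring $\Lambda_\bd$ of polynomials which are symmetric in each block $z_{i1},\ldots,z_{id_i}$. Under this identification
\begin{enumerate}[(i)]
\item the derivation $X_i(z)\mapsto c_iz^rX_i(z)$, where $c_i\in\CC$, is dual to multiplication by $\sum_{i,j}c_iz_{ij}^r$;
\item the product $P_{\bd'}\otimes P_{\bd''}\to P_{\bd'+\bd''}$ is dual to the inclusion $\Lambda_{\bd'+\bd''}\subseteq\Lambda_{\bd'}\otimes\Lambda_{\bd''}$.
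\end{enumerate}
\end{lemma}

\begin{proof}
The basis dual to the monomials is sent to the basis of products of monomial symmetric polynomials. Statements (i) and (ii) follow from the formula.
\end{proof}

\section{Invariants for $\CC^*$ actions}\label{sec:torus}

Let $V$ be as in Theorem \ref{thm:C}, and let $A_\bd$ be the space of invariants of multidegree $\bd=(n_1,\ldots,n_k;m_1,\ldots,m_l)$. In this section we put $n=\sum n_i$ and $m=\sum m_j$. We rename the variables of $\Lambda_\bd$ as $z_1,\ldots,z_n$ for the first $k$ blocks and $w_1,\ldots,w_m$ for the other $l$. For a polynomial $\varphi$ in one variable set
\[\pi(\varphi)=a\sum_{i=1}^n\varphi(z_i)-b\sum_{j=1}^m\varphi(w_j).\]
By Lemma \ref{lem:dual}(i), the graded dual of $A_\bd$ is the ring
\[R_\bd=\Lambda_\bd/(\pi(\varphi):\varphi\in\CC[z]).\]
Taking $\varphi=1$ shows that it is zero unless $n=bd$ and $m=ad$ for some integer $d$. The \emph{diagonal} in $\Spec R_\bd$ is the locus where all the $z_i$ and $w_j$ are equal.

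\subsection{Reduction to the diagonal}

\begin{lemma}\label{lem:factor}
The kernel of the natural map
\[R_\bd\longrightarrow\prod_{\substack{\bd'+\bd''=\bd\\ \bd',\bd''\ne0}}R_{\bd'}\otimes R_{\bd''}\]
is supported on the diagonal.
\end{lemma}

\begin{proof}
Take a closed point of $\Spec R_\bd$ off the diagonal, and let $\zeta$ be one of the values taken there by the $z_i$ and $w_j$. Separating the variables equal to $\zeta$ from the others gives a decomposition $\bd=\bd'+\bd''$ with both terms nonzero, and a point of $\Spec(\Lambda_{\bd'}\otimes\Lambda_{\bd''})$ above the given one. Multiplication of monic polynomials is \'etale at a coprime pair. Hence $\Lambda_\bd$ and $\Lambda_{\bd'}\otimes\Lambda_{\bd''}$ have the same completed local ring $\hat\Lambda$ at these points.

Write $\pi=\pi'+\pi''$ according to the two sets of variables. Given $\varphi$, choose polynomials $\varphi_N$ which agree with $\varphi$ to order $N$ at $\zeta$ and vanish to order $N$ at the other values. Then $\pi(\varphi_N)$ converges to $\pi'(\varphi)$ in $\hat\Lambda$. Ideals of $\hat\Lambda$ are closed, so the ideal generated by all the $\pi(\varphi)$ equals the ideal generated by all the $\pi'(\varphi)$ and $\pi''(\varphi)$. Thus $R_\bd\to R_{\bd'}\otimes R_{\bd''}$ induces an isomorphism of completed local rings, and any element of its kernel is zero in the local ring at the given point.
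\end{proof}

\subsection{Dunkl operators}

For $c\in\CC$ the Dunkl operators on $\CC[z_1,\ldots,z_n]$ are
\[T_i=\frac{\partial}{\partial z_i}-c\sum_{j\ne i}\frac{1-s_{ij}}{z_i-z_j},\]
where $s_{ij}\in S_n$ is the transposition of $i$ and $j$. They satisfy
\begin{equation}\label{leibniz}
T_i(gv)=g\,T_iv+\frac{\partial g}{\partial z_i}\,v-c\sum_{j\ne i}\frac{g-s_{ij}g}{z_i-z_j}\,s_{ij}v.
\end{equation}
The rational Cherednik algebra $H_c$ is generated by $S_n$ and the operators $z_i-z_j$ and $T_i-T_j$.

\begin{theorem}[Berest, Etingof and Ginzburg \cite{BEG}]\label{thm:BEG}
Let $n\ge2$. If $H_c$ has a nonzero finite-dimensional module, then $c=r/n$ for an integer $r$ prime to $n$.
\end{theorem}

The next proposition can be extracted from the results of \cite{EGL} on modules with minimal support. We deduce it directly from Theorem \ref{thm:BEG}, using the singular polynomials of Dunkl \cite{Dunkl}.

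\begin{proposition}\label{prop:diagonal}
If $d\ge2$, then no nonzero element of $R_\bd$ is supported on the diagonal.
\end{proposition}

\begin{proof}
The ring $\Lambda_\bd$ is a finite free module over $\Lambda_{(n;m)}$, and the $\pi(\varphi)$ lie in this subring. So $R_\bd$ is free over $R=R_{(n;m)}$, and it is enough to treat $R$. Put $c=a/b=m/n$ and
\[\Phi(s)=\prod_{i=1}^n(1-z_is)^c=\sum_{r\ge0}c_rs^r.\]
Taking logarithms shows that the relations of $R$ are equivalent to $\prod_j(1-w_js)=\Phi(s)$. Therefore
\[R=\CC[z_1,\ldots,z_n]^{S_n}/J,\qquad J=(c_{m+1},c_{m+2},\ldots).\]

Let $\psi_i$ be the coefficient of $s^m$ in $\Phi(s)/(1-z_is)$, and let $I\subseteq\CC[z_1,\ldots,z_n]$ be the ideal generated by the $\psi_i$. We claim that $I^{S_n}=J$. The group $S_n$ permutes the $\psi_i$. A polynomial which is symmetric in the variables other than $z_i$ is a polynomial in $z_i$ with symmetric coefficients. Averaging over $S_n$ thus shows that $I^{S_n}$ is generated by the elements
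\[\sum_iz_i^r\psi_i=\sum_{j=0}^mc_j\,p_{m+r-j},\qquad r\ge0,\]
where $p_j=\sum_iz_i^j$. The logarithmic derivative of $\Phi$ gives $Nc_N=-c\sum_{j<N}c_jp_{N-j}$. Since $p_0=m/c$, it follows that $\sum_i\psi_i=0$, and that for $r\ge1$
\[\sum_iz_i^r\psi_i=-\frac{m+r}{c}\,c_{m+r}-\sum_{m<j<m+r}c_j\,p_{m+r-j}.\]
These elements generate $J$, which proves the claim. Hence $R=M^{S_n}$, where $M=\CC[z_1,\ldots,z_n]/I$.

For $i\ne j$ we have
\[\frac{\partial}{\partial z_i}\,\frac{\Phi(s)}{1-z_js}=\frac{-cs\,\Phi(s)}{(1-z_is)(1-z_js)}=c\,\frac{1-s_{ij}}{z_i-z_j}\,\frac{\Phi(s)}{1-z_js},\]
so $T_i\psi_j=0$. As $\sum_j\psi_j=0$, we also have $T_i\psi_i=0$. By \eqref{leibniz} the Dunkl operators preserve $I$, and so they act on $M$.

Let $\mathfrak d$ be the ideal generated by the differences $z_i-z_j$, and let $M'\subseteq M$ consist of the elements killed by some power of $\mathfrak d$. If $\mathfrak d^Nv=0$, then \eqref{leibniz} shows that $\mathfrak d^{N+1}T_iv=0$. So $M'$ is an $H_c$-module. It is also a finitely generated graded $\CC[p_1]$-module, and $p_1$ commutes with $H_c$ because $[T_i,p_1]=1$ for all $i$. Thus $M'/p_1M'$ is a finite-dimensional $H_c$-module.

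The denominator of $c$ in lowest terms is $b$, which is less than $n=bd$. Theorem \ref{thm:BEG} gives $M'/p_1M'=0$, and so $M'=0$. Any element of $R$ supported on the diagonal lies in $M'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

If $d\ge2$, the map in Lemma \ref{lem:factor} is injective by Proposition \ref{prop:diagonal}. By Lemma \ref{lem:dual}(ii) this means that $A_\bd$ is spanned by products of invariants of smaller degree. The algebra is therefore generated by the $A_\bd$ with $d=1$, which make up the part of degree $a+b$.

Now let $n=b$ and $m=a$. The $\Lambda_\bd$-linear extension of $\pi$ kills all multiples of the monic polynomial $\prod(z-z_i)\prod(z-w_j)$, and $\pi(1)=0$. So the ideal defining $R_\bd$ is generated by the $\pi(z^r)$ with $1\le r\le a+b-1$.

Suppose that at a point of $\Spec R_\bd$ some value is taken by $n'$ of the $z_i$ and $m'$ of the $w_j$. Applying $\pi$ to an interpolation polynomial gives $an'=bm'$. By coprimality $n'=b$ and $m'=a$, so the point lies on the diagonal. Hence $R_\bd$ has dimension one, and the $a+b-1$ relations form a regular sequence in $\Lambda_\bd$. The Hilbert series of $A_\bd$ is therefore
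\[\frac{(q)_{a+b-1}}{\prod_i(q)_{n_i}\prod_j(q)_{m_j}}.\]

Since $\partial$ is injective and raises energy by one, $A_\bd$ is a free $\CC[\partial]$-module. The energies of a homogeneous basis are enumerated by $1-q$ times this series. At $q=1$ we obtain the rank $(a+b-1)!/(\prod n_i!\prod m_j!)$, and the sum of these ranks over $\bd$ is $k^bl^a(a+b-1)!/(a!\,b!)$. Finally $a+b$ is the least positive degree of an invariant, so the components of degree $a+b$ of any set of differential generators must generate this $\CC[\partial]$-module. \qed

\section{Current algebras and fusion products}\label{sec:fusion}

From now on $k>n\ge2$ and $\lies=\mathfrak{sl}_k$. Let $\lieb=\lieh\oplus\lien$ be the upper triangular subalgebra, with simple roots $\alpha_i$ and Chevalley generators $e_i,h_i,f_i$. Fix $\bfm=(m_1,\ldots,m_n)$ and put
\[\mu=\sum_{i=1}^nm_i\ell_i\varpi_i,\qquad L_\bfm=\bigotimes_{i=1}^nL_i^{\otimes m_i}.\]
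Let $v_\mu\in L_\bfm$ be the tensor product of highest weight vectors. For $i>n$ we set $m_i=0$ and $\ell_i=1$.

\subsection{Naoi's presentation}

Attach a variable $z_{ij}$ to each tensor factor of $L_\bfm$, and write $\CC[z]$ for the polynomial ring in these variables. Then
\[\TT=L_\bfm\otimes\CC[z]\]
is an $\lies[t]$-module, in which $\xi t^r$ acts as the sum over the factors of $z_{ij}^r$ times the action of $\xi$ on that factor.

Specialising the $z_{ij}$ to distinct complex numbers makes $L_\bfm$ into an $\lies[t]$-module. It is irreducible, since by interpolation $\lies$ acts on each factor separately. Filter it by applying the elements of $U(\lies[t])$ of degree at most $r$ in $t$ to $v_\mu$. The associated graded module is the fusion product $\Fus_\bfm$ of Feigin and Loktev \cite{FL}. In particular $\dim\Fus_\bfm=\dim L_\bfm$.

The highest weights of the $L_i$ are multiples of fundamental weights, so the $L_i$ are Kirillov--Reshetikhin modules of type $A$. Naoi's theorem on fusion products of such modules, which builds on \cite{AK,DFK}, reads as follows in our case. Put $f_i(u)=\sum_{j\ge0}(f_it^j)u^{-j-1}$.

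\begin{theorem}[Naoi \cite{Naoi}]\label{thm:naoi}
The module $\Fus_\bfm$ is the graded $\lies[t]$-module generated by a vector $v$ subject to the following relations:
\begin{enumerate}[(i)]
\item $\lien[t]v=0$, and $(ht^j)v=\delta_{j0}\,\mu(h)v$ for $h\in\lieh$ and $j\ge0$;
\item the coefficient of $u^{-s}$ in $f_i(u)^rv$ is zero for all $i$, all $r\ge1$ and all $s>m_i\min(r,\ell_i)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:relations}
Given {\rm(i)}, the relations {\rm(ii)} follow from
\[f_i^{\mu(h_i)+1}v=0\quad\text{for all }i,\qquad (f_it^{m_i})v=0\quad\text{for }i<n.\]
\end{lemma}

\begin{proof}
If $r<\ell_i$, then $r=1$ and $i<n$, and (ii) says that $(f_it^j)v=0$ for $j\ge m_i$. This follows by applying $h_it$ repeatedly to $(f_it^{m_i})v$.

If $r\ge\ell_i$, the condition on $s$ is $s>\mu(h_i)$, and we use a standard computation of Garland. Let $y_r$ be the coefficient of $u^{-s}$ in $f_i(u)^rv$. By (i), the element $e_it$ acts on polynomials in the commuting elements $\eta_j=f_it^j$, applied to $v$, as the operator
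\[-\sum_{j,j'\ge0}\eta_{j+j'+1}\,\frac{\partial^2}{\partial\eta_j\,\partial\eta_{j'}}.\]
Hence $(e_it)y_r=-r(s-r+1)\,y_{r-1}$ for $2\le r\le s$. Now $y_s=f_i^sv=0$, and $y_r=0$ for $r>s$. So all the $y_r$ vanish.
\end{proof}

\subsection{An injectivity criterion}

Let $\Lambda=\Lambda_\bfm\subseteq\CC[z]$ be the ring of polynomials which are symmetric in each block $z_{i1},\ldots,z_{im_i}$. We make it a $\lieb[t]$-module by identifying it with $v_\mu\otimes\Lambda\subseteq\TT$. Thus $\lien[t]$ acts as zero and $h_it^r$ acts as multiplication by $\ell_i\sum_jz_{ij}^r$.

For $i<n$ define $\sigma_{i,r}\in U(\lieh[t])$ by
\begin{equation}\label{sigma}
\sum_{r\ge0}\sigma_{i,r}\,s^r=\exp\Big(-\sum_{j\ge1}\frac{h_it^j}{2j}\,s^j\Big).
\end{equation}
Since $\ell_i=2$, this series acts on $\Lambda$ as multiplication by $\prod_j(1-z_{ij}s)$.

\begin{proposition}\label{prop:criterion}
Let $M$ be a graded $\lies[t]$-module with finite-dimensional graded pieces, generated by a graded $\lieb[t]$-submodule which is identified with $\Lambda$. Suppose that
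\begin{equation}\label{extra}
\sum_{r=0}^{m_i}(f_it^{m_i-r})\,\sigma_{i,r}\,\lambda=0\qquad\text{for all }\lambda\in\Lambda\text{ and }i<n.
\end{equation}
Suppose also that $\rho:M\to\TT$ is a homomorphism of $\lies[t]$-modules with $\rho(\lambda)=v_\mu\otimes\lambda$ for $\lambda\in\Lambda$. Then $\rho$ is injective, and
\[\ch_qM=\frac{\ch_q\Fus_\bfm}{(q)_{m_1}\cdots(q)_{m_n}}.\]
\end{proposition}

\begin{proof}
Let $\WW$ be the quotient of $U(\lies[t])\otimes_{U(\lieb[t])}\Lambda$ by the $\lies[t]$-submodule generated by the elements $f_i^{\mu(h_i)+1}\otimes\lambda$, for all $i$ and $\lambda$, and by the left hand sides of \eqref{extra}. Multiplication on the right by $\Lambda$ preserves this submodule. So $\WW$ is a non-negatively graded $\Lambda$-module, and the actions of $\Lambda$ and $\lies[t]$ commute.

The first set of relations holds in $M$ because the graded pieces of $M$ are finite-dimensional $\lies$-modules. We therefore have maps
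\[\WW\twoheadrightarrow M\xrightarrow{\ \rho\ }\TT.\]
Their composite is $\Lambda$-linear, as $\CC[z]$ commutes with $\lies[t]$ on $\TT$.

Put $N=\dim L_\bfm$, and let $\Lambda_+\subseteq\Lambda$ be the ideal of elements without constant term. The quotient $\WW/\WW\Lambda_+$ is generated by the image $v$ of $1\otimes1$. This vector satisfies Theorem \ref{thm:naoi}(i), and \eqref{extra} becomes $(f_it^{m_i})v=0$. By Lemma \ref{lem:relations} and Theorem \ref{thm:naoi}, $\WW/\WW\Lambda_+$ is a quotient of $\Fus_\bfm$. The graded Nakayama lemma then gives a surjection $\Lambda^N\to\WW$.

On the other hand, after specialising the $z_{ij}$ to distinct numbers, $v_\mu$ generates all of $L_\bfm$. So the image of $\WW$ in $\TT$ contains $N$ vectors with nonzero determinant over $\CC[z]$, and this image has rank at least $N$ over $\Lambda$. The kernel of $\Lambda^N\to\WW\to\TT$ thus has rank zero. Being torsion-free, it vanishes.

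It follows that $\Lambda^N\cong\WW\cong M$ and that $\rho$ is injective. Comparing dimensions gives $\WW/\WW\Lambda_+=\Fus_\bfm$. The character formula follows, since $\Lambda$ has Hilbert series $\prod_i(q)_{m_i}^{-1}$.
\end{proof}

\section{Invariants for $\SO_n$ actions}\label{sec:orthogonal}

Let $G=\SO_n$ act on $V=(\CC^n)^k$ with $k>n$, and put $A=\OO(V_\infty)^{G_\infty}$. Let $B\subseteq A$ be the subalgebra generated by the coefficients of the inner products and the determinants. The matrix unit $E_{ij}$ acts on $\OO(V)$ as the polarisation operator which replaces $x_j$ by $x_i$. This gives an action of $\lies[t]$ on $\OO(V_\infty)$ which commutes with $G_\infty$ and preserves $A$ and $B$. Define
\[\Delta_i=\det\big(\langle x_j,x_{j'}\rangle\big)_{j,j'\le i}\quad\text{for }i<n,\qquad \Delta_n=\det(x_1,\ldots,x_n).\]
Then $\Delta_i$ is a highest weight vector of weight $\ell_i\varpi_i$, and we identify $L_i$ with the $\lies$-submodule of $\OO(V)^G$ which it generates. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard orthonormal basis of $\CC^n$. We call a point of $V$ \emph{diagonal} if $x_j\in\CC\epsilon_j$ for $j\le n$ and $x_j=0$ for $j>n$.

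\subsection{Highest weight vectors}

The argument in this subsection is the one used for coregular representations in \cite[\S3]{LSS}.

\begin{lemma}\label{lem:highest}
The coefficients of $\Delta_1,\ldots,\Delta_n$ are algebraically independent, even after restriction to diagonal arcs, and
\[A^{\lien[t]}=\CC\{\Delta_1,\ldots,\Delta_n\}.\]
\end{lemma}

\begin{proof}
Let $\Delta=(\Delta_1,\ldots,\Delta_n):V\to\CC^n$ and $V^\circ=\Delta^{-1}((\CC^*)^n)$. The diagonal points of $V^\circ$ form a finite \'etale cover of $(\CC^*)^n$, which proves the independence. By \eqref{current} the coefficients of the $\Delta_i$ are killed by $\lien[t]$.

Let $U$ be the unipotent group with Lie algebra $\lien$. We claim that $G_m\times U_m$ acts transitively on each fibre of $V^\circ_m\to((\CC^*)^n)_m$. Using $U_m$ we apply the Gram--Schmidt process over $\CC[t]/t^{m+1}$, making $x_1,\ldots,x_n$ orthogonal and $x_j=0$ for $j>n$. For $j<n$ choose a square root $y_j$ of the unit $\Delta_j/\Delta_{j-1}$, where $\Delta_0=1$, and put $y_n=\Delta_n/(y_1\cdots y_{n-1})$. The same choices can be used throughout the fibre. The vectors $x_j/y_j$ form an orthonormal basis of determinant one, so an element of $G_m$ takes each $x_j$ to $y_j\epsilon_j$. This proves the claim. With $m=0$ it also shows that $\Delta$ is smooth on $V^\circ$.

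Now let $F\in A^{\lien[t]}$, viewed as a function on $V_m$. It is constant on the fibres of the smooth surjection $V^\circ_m\to((\CC^*)^n)_m$. So it is the pullback of a rational function on $(\CC^n)_m$ whose poles lie in the divisors where the constant term of some coordinate vanishes. A smooth morphism pulls back a pole to a pole. It therefore suffices to find, for each $i$, a point of $V$ where $\Delta_i=0$ and $\Delta$ is smooth.

For $i=n$ take the diagonal point $(\epsilon_1,\ldots,\epsilon_{n-1},0,\ldots,0)$. For $i<n$ consider symmetric $n\times n$ matrices with diagonal entries $s_j$ for $j\ne i,i+1$, with the block
\[\begin{pmatrix}s_i&s_{i+1}\\ s_{i+1}&0\end{pmatrix}\]
in positions $i,i+1$, and with all other entries zero. Let $g$ be the invertible matrix given by $s_i=0$ and $s_j=1$ for $j\ne i$. The $j$th leading principal minor depends only on $s_1,\ldots,s_j$, and its derivative with respect to $s_j$ is nonzero at $g$. So these $n$ minors define a submersion at $g$. The map from bases of $\CC^n$ to their Gram matrices is smooth, and the last minor is $\Delta_n^2\ne0$. Hence any point of $V$ at which $x_1,\ldots,x_n$ have Gram matrix $g$ has the required properties.
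\end{proof}

\subsection{Two vectors in the plane}

Let $\SO_2\cong\CC^*$ act on a pair of vectors in $\CC^2$. In isotropic coordinates $(u_1,v_1)$ and $(u_2,v_2)$ its weights are $1$ on the $u_j$ and $-1$ on the $v_j$. Let $C$ be the algebra of invariants on the arc space. By Theorem \ref{thm:C} with $a=b=1$, or by \cite{LSS}, we have $C=\CC\{X,Y,Z,D\}$, where
\[X=u_1v_1,\quad Y=\tfrac12(u_1v_2+u_2v_1),\quad Z=u_2v_2,\quad D=\tfrac12(u_1v_2-u_2v_1).\]
These satisfy $Y^2-XZ=D^2$. Under the action of $\mathfrak{sl}_2=\langle e,h,f\rangle$ by polarisation, $D$ is invariant and $X,Y,Z$ have weights $2,0,-2$, with $eX=0$, $eY=X$ and $eZ=2Y$.

\begin{lemma}\label{lem:plane}
If $F\in C$ satisfies $(et^r)(et^s)F=0$ for all $r,s\ge0$, then
\[F\in\CC\{X,D\}+\sum_{r\ge0}\CC\{X,D\}\,Y_r.\]
\end{lemma}

\begin{proof}
We first recall why the jet schemes $K_m$ of the cone $K=\{Y^2=XZ\}\subseteq\CC^3$ are integral; this is a special case of \cite{EF}. The scheme $K_m$ is defined by $m+1$ equations in $\CC^{3m+3}$, so its components have dimension at least $2m+2$. The jets based at smooth points form a smooth irreducible open set of dimension $2m+2$. The jets based at the vertex form a point if $m=0$, a copy of $\CC^3$ if $m=1$, and a copy of $K_{m-2}\times\CC^3$ if $m\ge2$. By induction this locus has dimension at most $2m+1$. So $K_m$ is an irreducible and generically reduced complete intersection, and hence it is integral.

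Write $F=\Phi(X,Y,Z,D)$, where $\Phi$ is a polynomial in independent variables $X_r,Y_r,Z_r,D_r$. Give these variables degrees $0,1,2,0$ respectively, and choose $\Phi$ of least possible degree $p$. We must show that $p\le1$.

Let $\nu(z)=\sum\nu_rz^r$ have indeterminate coefficients. The operator $\exp\big(\sum\nu_r\,et^r\big)$ is the substitution which fixes $X$ and $D$ and sends
\[Y\mapsto Y+\nu X,\qquad Z\mapsto Z+2\nu Y+\nu^2X.\]
The part of the transform of $F$ of degree $p$ in the $\nu_r$ is $\Phi_p(X,\nu X,\nu^2X,D)$, where $\Phi_p$ is the part of $\Phi$ of top degree. By hypothesis the transform has degree at most one in the $\nu_r$. So if $p\ge2$, then
\[\Phi_p(X,\nu X,\nu^2X,D)=0.\]
The coefficients of $X$, $D$ and $\nu$ are algebraically independent, and the jets $(X,\nu X,\nu^2X)$ are dense in the integral scheme $K_m$. Therefore $\Phi_p=\sum_r\Psi_r\,(Y^2-XZ)_r$ for some polynomials $\Psi_r$ of degree $p-2$. Replacing $\Phi_p$ by $\sum_r\Psi_r\,(D^2)_r$ leaves $F$ unchanged and lowers the degree of $\Phi$, which is a contradiction.
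\end{proof}

\subsection{The extra relation}

We now transfer Lemma \ref{lem:plane} to $\SO_n$. Let $\mu=\sum m_j\ell_j\varpi_j$ as in \S\ref{sec:fusion}.

\begin{proposition}\label{prop:relation}
Let $i<n$, and let $F\in A$ have weight $\mu-\alpha_i$. Suppose that $(e_it^r)F\in A^{\lien[t]}$ for all $r\ge0$. Then
\[\sum_{r=0}^{m_i}\sigma_{i,r}\,(e_it^{m_i-r})F=0.\]
\end{proposition}

\begin{proof}
Write $m=m_i$, and let $\Omega$ denote the operator applied to $F$ in the statement. Since $\lieh[t]$ preserves $A^{\lien[t]}$, we have $\Omega F\in A^{\lien[t]}$.

Let $S\subseteq V$ be the linear subspace on which $x_i$ and $x_{i+1}$ lie in the plane $\CC\epsilon_i+\CC\epsilon_{i+1}$, while $x_j=y_j\epsilon_j$ for the other $j\le n$ and $x_j=0$ for $j>n$. It contains all diagonal points. By Lemma \ref{lem:highest}, restriction to $S_\infty$ is injective on $A^{\lien[t]}$. The subspace $S$ is stable under the copy of $\mathfrak{sl}_2$ spanned by $e_i,h_i,f_i$, so restriction commutes with $\Omega$. It is thus enough to show that $\Omega$ kills $F|_{S_\infty}$.

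The rotations of the plane $\CC\epsilon_i+\CC\epsilon_{i+1}$ preserve $S$ and fix the coordinates $y_j$. Hence
\[F|_{S_\infty}\in C\otimes\CC\{y_j:j\le n,\ j\ne i,i+1\},\]
and $\mathfrak{sl}_2[t]$ acts trivially on the second factor. This restriction is killed by all $(e_it^r)(e_it^s)$, and $h_i$ acts on it with eigenvalue $2m-2$. By Lemma \ref{lem:plane} it is zero if $m=0$. If $m\ge1$, it is the sum of a term killed by every $e_it^r$ and of terms
\[\kappa\,X_{r_1}\cdots X_{r_{m-1}}Y_{r_m},\]
where $\kappa$ is a polynomial in the coefficients of $D$ and of the $y_j$. Each such $\kappa$ is $\mathfrak{sl}_2[t]$-invariant.

It remains to apply $\Omega$ to the generating series $X(z_1)\cdots X(z_{m-1})Y(z_m)$. By \eqref{current}, $e_it^{m-r}$ sends this series to $z_m^{m-r}X(z_1)\cdots X(z_m)$. On the latter, the series \eqref{sigma} acts as multiplication by $\prod_{j=1}^m(1-z_js)$. Therefore
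\[\Omega\big(X(z_1)\cdots X(z_{m-1})Y(z_m)\big)=\prod_{j=1}^m(z_m-z_j)\cdot X(z_1)\cdots X(z_m)=0.\qedhere\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

It suffices to prove Theorem \ref{thm:A} for $k>n$. Indeed an invariant of fewer vectors is also an invariant of $n+1$ vectors, and in any expression for it we can set the additional vectors equal to zero.

Order the weight lattice of $\lies$ by a real linear functional which is injective on the lattice and positive on the positive roots. Fix a polynomial degree $d$, so that $A_d$ has only finitely many weights. For a weight $\mu$ let $A_d^{\le\mu}$ be the largest $\lies[t]$-submodule of $A_d$ all of whose weights are at most $\mu$, and define $A_d^{<\mu}$ similarly. These submodules are preserved by rescaling $t$, so they are graded by energy. They form a finite filtration of $A_d$, with quotients
\[Q=A_d^{\le\mu}/A_d^{<\mu}.\]
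We will show that each $Q$ is spanned by the images of elements of $B$, and compute its character.

\emph{The top weight space.} A vector of weight $\mu$ in $A_d^{\le\mu}$ is killed by $\lien[t]$. Conversely a vector of weight $\mu$ killed by $\lien[t]$ generates a submodule with weights at most $\mu$. So the weight space $Q_\mu$ is the part of $A_d^{\lien[t]}$ of weight $\mu$. By the maximality of $A_d^{<\mu}$, every nonzero submodule of $Q$ meets $Q_\mu$ non-trivially. Lemma \ref{lem:highest} now shows that $Q=0$ unless
\[\mu=\sum_im_i\ell_i\varpi_i\qquad\text{with}\qquad\sum_ii\ell_im_i=d.\]
In that case $Q_\mu$ is the part of $\CC\{\Delta_1,\ldots,\Delta_n\}$ of multidegree $\bfm$. Fix such a $\mu$.

\emph{The dual module.} Let $\lies[t]$ act on graded duals by
\[\big((\xi t^r)\phi\big)(F)=\phi\big((\xi^{T}t^r)F\big),\]
where $\xi^T$ is the transposed matrix. With this convention duality preserves weights and characters, and $\xi t^r$ raises energy by $r$. Put $M=Q^\vee$. Its weight space $M_\mu$ is killed by $\lien[t]$. Lemma \ref{lem:dual} identifies $M_\mu$ with the $\lieb[t]$-module $\Lambda$ of \S\ref{sec:fusion}, by
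\begin{equation}\label{top}
\phi\longmapsto\phi\Big(\prod_{i=1}^n\prod_{j=1}^{m_i}\Delta_i(z_{ij})\Big).
\end{equation}
The annihilator in $Q$ of the submodule generated by $M_\mu$ is a submodule without the weight $\mu$, so it is zero. Thus $M_\mu$ generates $M$.

Next we check \eqref{extra}. Its left hand side has weight $\mu-\alpha_i$, so we need only evaluate it on elements $F\in A_d^{\le\mu}$ of that weight. The value is
\[\lambda\Big(\sum_{r=0}^{m_i}\sigma_{i,r}\,(e_it^{m_i-r})F\Big).\]
Each $(e_it^r)F$ is a vector of weight $\mu$ in $A_d^{\le\mu}$, and so it lies in $A^{\lien[t]}$. The value is therefore zero by Proposition \ref{prop:relation}.

\emph{Products of classical invariants.} Let $\hat L_i\subseteq B$ be the span of the coefficients of the elements of $L_i$. It contains one copy of $L_i$ in each energy. By \eqref{current} it is an $\lies[t]$-submodule, and evaluating functionals on the series $F(z)$, for $F\in L_i$, identifies $\hat L_i^\vee$ with $L_i^\vee[z]\cong L_i[z]$. Here we normalise the highest weight vector of $L_i^\vee$ to take the value $1$ on $\Delta_i$.

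All weights of $\bigotimes_i\hat L_i^{\otimes m_i}$ are at most $\mu$, so multiplication maps this module into $B\cap A_d^{\le\mu}$. We obtain a homomorphism of $\lies[t]$-modules
\[\theta:\bigotimes_{i=1}^n\hat L_i^{\otimes m_i}\longrightarrow Q.\]
Its dual is a homomorphism $\rho:M\to\TT$, and \eqref{top} says precisely that $\rho(\lambda)=v_\mu\otimes\lambda$ for $\lambda\in\Lambda$.

All the hypotheses of Proposition \ref{prop:criterion} hold, so $\rho$ is injective and $\theta$ is surjective. Hence $A_d^{\le\mu}\subseteq B+A_d^{<\mu}$ for every $\mu$, and induction along the filtration gives $A_d\subseteq B$. This proves Theorem \ref{thm:A}. The same proposition gives
\[\ch_qQ=\ch_qM=\frac{\ch_q\Fus_\bfm}{(q)_{m_1}\cdots(q)_{m_n}},\]
and summing over $\mu$ proves Theorem \ref{thm:B}. \qed

\end{document}
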